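\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\erfc}{erfc}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\ip}{\textsc{IP-Profit}}
\newcommand{\pb}{\textsc{PB-Profit}}
\newcommand{\mrk}{\textsc{Markup}}
\newcommand{\mono}{\textsc{Monopoly}}
\newcommand{\trm}{\textsc{Trimmed}}
\newcommand{\bun}{\textsc{Bundle}}

\title{Permit Bundling Approximates the Optimal Profit\\ for All Constrained-Additive Buyers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers several items to several buyers, and her production costs are private and arbitrarily correlated. Cai and Zhao showed that the best of three families of simple mechanisms is a $44$-approximation to the optimal profit when the buyers have matroid-rank valuations. We show that one of these families, sequential permit bundling, is by itself a $6.8$-approximation, and that this holds for arbitrary downward-closed constraints. The factor drops to $5$ if each buyer's offer is drawn privately at random, and to $4.53$ if conflicts are settled by a lottery. For a single buyer we improve the factor from $11$ to $4$, and for a single additive buyer from $6$ to $1+\pi^2/6$. The multi-buyer bounds also improve on the best bounds we know of for revenue maximization, where all costs are zero.

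The guarantee cannot be extended to gross-substitutes valuations, and hence not to submodular, XOS or subadditive ones. With one such buyer, two independent items and known costs, menus of bounded size earn an arbitrarily small fraction of the optimal profit.
\end{abstract}

\section{Introduction}

We consider a seller who has $m$ items for $n$ buyers and pays a cost $c_j$ whenever she parts with item $j$. She alone sees the cost vector $c$, whose distribution is common knowledge. Her objective is profit, the expected payments minus the expected costs. Zero costs give back multi-item revenue maximization, so optimal mechanisms are complicated and one looks for simple approximations.

Cai and Zhao~\cite{CZ19} introduced this problem together with the idea of selling \emph{permits}: a buyer pays in advance, without seeing the costs, for the right to shop later. Their buyers are \emph{constrained-additive}. Buyer $i$ has independent item values $t_{ij}$ and a downward-closed family $\cF_i$, and she values a set by its best subset in $\cF_i$. For one buyer they obtained the factor $11$, or $6$ in the additive case. For many buyers they obtained $44$, provided that every $\cF_i$ is a matroid.

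We use only two of their single-buyer mechanisms.
\begin{itemize}
\item \textbf{Item pricing (IP)} posts a price $p_j(c)$ for each item.
\item \textbf{Permit bundling (PB)} charges one fee before revealing anything, and then sells items at cost.
\end{itemize}
Write $\ip$ and $\pb$ for their best profits, and $\opt$ for the best profit of any Bayesian incentive compatible (BIC), interim individually rational (IR) mechanism. Throughout, distributions have finite support, as in the linear program of~\cite{CZ19}. No bound depends on the supports.

\begin{theorem}\label{thm:single}
For one constrained-additive buyer and any cost distribution,
\[\opt\le \tfrac32\cdot\ip+\tfrac52\cdot\pb .\]
In particular, the better of IP and PB is a $4$-approximation.
\end{theorem}

\begin{theorem}\label{thm:additive}
For one additive buyer and any cost distribution, $\opt\le \ip+\frac{\pi^2}{6}\cdot\pb$.
\end{theorem}

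At zero cost, Theorem~\ref{thm:additive} is a recent theorem of Huang~\cite{Huang}. We show that private correlated costs do not worsen his constant.

With many buyers, \emph{sequential permit bundling} (SPB) visits them one at a time. Each pays a fee, learns the prices and the unsold items, and buys what she likes. Our main result is the following; the variants are defined in Section~\ref{sec:mechs}.

\begin{theorem}\label{thm:multi}
Fix any number of constrained-additive buyers, any order of arrival and any cost distribution.
\begin{enumerate}
\item[(a)] Some deterministic SPB mechanism is a $6.8$-approximation to $\opt$. If the costs are known, it can be made dominant strategy incentive compatible (DSIC) and ex-post IR.
\item[(b)] Some SPB mechanism with private draws is a $5$-approximation.
\item[(c)] Some rationed permit bundling mechanism is a $4.53$-approximation.
\end{enumerate}
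If all buyers are additive, the three factors are $5.01$, $3.65$ and $3.18$.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
 & Earlier, zero costs & Earlier, private costs~\cite{CZ19} & This paper\\
\midrule
One additive buyer & $2.645$~\cite{Huang} & $6$ & $2.645$\\
One constrained-additive buyer & $11$~\cite{CZ17} & $11$ & $4$\\
Additive buyers & $8$~\cite{CDW} & $44$ & $5.01$ / $3.65$ / $3.18$\\
Matroid-rank buyers & $70$~\cite{CZ17} & $44$ & $6.8$ / $5$ / $4.53$\\
Constrained-additive buyers & $70$~\cite{CZ17} & none & $6.8$ / $5$ / $4.53$\\
\bottomrule
\end{tabular}
\caption{Approximation factors. The first column lists DSIC mechanisms, so it should be compared with Theorem~\ref{thm:multi}(a).}
\end{table}

At zero cost, constant factors are known for one subadditive buyer~\cite{RW} and for many XOS buyers~\cite{CZ17}. It is natural to hope that Theorems~\ref{thm:single} and~\ref{thm:multi} extend to these classes. They do not.

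\begin{theorem}\label{thm:impossible}
For every integer $L\ge1$ there is an instance with one gross-substitutes buyer, two independent items and known costs in which $\opt\ge L/3$, while every menu with $\ell$ entries earns at most $2\ell$ and every deterministic mechanism earns at most $4$.
\end{theorem}

This settles, for each standard class from additive to subadditive, whether these mechanisms give a constant factor. We do not determine the best constants. For the better of IP and PB the best lower bound we know is $2.11$~\cite{Huang}, and for SPB it is $2$ (Section~\ref{sec:sequential}). We also make no claim about running time.

\subsection{Proof Sketch and Techniques}

\paragraph{Scarcity is a cost.} The matroid assumption in~\cite{CZ19} is needed to recover one term of the benchmark by contention resolution over each buyer's constraint. We avoid that term. We ask for a random offer to buyer $i$ that earns a $\beta$ fraction of what the optimal mechanism earns from her, and sells her each item at most $\beta$ times as often, in each cost state. The Lagrange multipliers of these supply constraints are surcharges that depend on $c$. The dual problem is therefore another single-buyer problem with private correlated costs, and the single-buyer theorem solves it. This is why the factor $4$ becomes only $4+1$.

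\paragraph{One buyer.} Let $Z$ be the buyer's value for the permit bundle. The usual benchmark~\cite{CDW} treats her most valuable item separately. We instead single out the item whose removal lowers $Z$ the most, and only when that drop exceeds a quantity which item pricing earns. It remains to bound the mean of $Z$ after the removal. A widely spread $Z$ must have large drops. We quantify this by applying an entropy inequality to $e^{-s^2Z^2}$ and integrating over $s$, which replaces the core--tail decomposition.

\subsection{Our Contributions}
\begin{itemize}
\item We remove the matroid assumption and lower the factor from $44$ to $6.8$ within the original family of mechanisms, and further with randomization.
\item We give a new single-buyer benchmark and an entropy inequality that bounds it.
\item We show that costs make simple mechanisms fail for gross substitutes.
\end{itemize}

\subsection{Related Work}

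For one additive buyer and zero costs, the factor $6$ of~\cite{BILW} has been lowered to $5.2$~\cite{MS}, to $3$~\cite{GH} and to $1+\pi^2/6$~\cite{Huang}. Ma and Simchi-Levi~\cite{MS} also allow known costs. For one unit-demand buyer and zero costs, Jin and Lu~\cite{JL} obtain $3$, which is better than Theorem~\ref{thm:single} in that special case. The use of entropy to bound revenue is due to Huang~\cite{Huang}, and Section~\ref{sec:additive} follows his proof. His argument needs the total value minus the utility to be monotone. Costs destroy this property, and we restore it by ironing.

Our multi-buyer argument uses the ex-ante relaxation~\cite{Alaei}, and SPB is a form of the sequential two-part tariff of Chawla and Miller~\cite{CM}. Turning ex-ante constraints into production costs appears in the work of Chawla, Rezvan, Teng and Tzamos~\cite{CRTT} on buy-many mechanisms. Obtaining a convex decomposition from an approximation guarantee goes back to~\cite{CV,LSw}. The lotteries in Theorem~\ref{thm:impossible} adapt the gap constructions for correlated values in~\cite{BCKW,HN}; what is new is that a cost lets one embed them in independent items.

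\section{Preliminaries}\label{sec:prelim}

The values $t_{ij}\ge0$ are independent of each other and of $c\in\mathbb R_{\ge0}^m$. The support of $c$ is $T^S$. Buyer $i$ values a set $S$ at $\max\{\sum_{j\in S'}t_{ij}: S'\subseteq S,\ S'\in\cF_i\}$. The BIC and interim IR constraints take expectations over $c$ and the other buyers' types.

As in~\cite{CZ19}, we may assume that the optimal mechanism gives buyer $i$ only sets in $\cF_i$. Indeed, replacing her set by its best feasible subset under her report preserves her truthful value, makes no lie more attractive and raises no cost. An item $j$ with $\{j\}\notin\cF_i$ is ignored when we deal with buyer $i$. When a buyer has several best responses, the seller chooses among them.

We use one standard inequality. For $h\ge0$ let $\Ent(h)=\E[h\ln h]-\E[h]\ln\E[h]$, with $0\ln0=0$.

\begin{lemma}[{\cite[Chapters 4 and 6]{BLM}}]\label{lem:entropy}
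Let $t_1,\dots,t_m$ be independent and let $h(t)\geq 0$. For each $j$ let $h_j\ge h$ be a function that does not depend on $t_j$. Then
\[\Ent(h)\le\sum_j\E\big[h\ln(h/h_j)-h+h_j\big],\]
where $h\ln(h/h_j)=0$ if $h=0$.
\end{lemma}

This is the subadditivity of entropy, followed by the bound $\Ent(h)\le\E[h\ln(h/u)-h+u]$, valid for any constant $u>0$. We also use the increasing function
\[g(u)=u+(1-u)\ln(1-u)=\sum_{k\ge2}\frac{u^k}{k(k-1)},\qquad 0\le u\le1 .\]

\subsection{Our Mechanisms}\label{sec:mechs}

A \emph{tariff} consists of a fee $\delta\ge0$ and item prices $p(c)\ge c$. IP is the case $\delta=0$, and PB is the case $p(c)=c$.

\paragraph{SPB~\cite{CZ19}.} Each buyer has her own tariff. On her turn she decides whether to pay the fee. If she pays, she sees the unsold items and their prices $p(c)$ and buys her favorite set. If not, she gets nothing.

\paragraph{SPB with private draws.} The tariffs are drawn independently from fixed distributions. Each buyer sees her own draw and no other.

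\paragraph{Rationed permit bundling.} Tariffs are drawn privately and all buyers act at once. A buyer who pays her fee sees her prices and requests one feasible set. Each item is assigned by a lottery among those who request it, or left unsold. Buyers pay only for the items they receive.

\medskip
In each case the buyers' best responses form an equilibrium, and a buyer can always decline the fee. So the mechanisms are BIC and interim IR.

\section{Paper Organization}

Section~\ref{sec:benchmark} derives the single-buyer benchmark. Section~\ref{sec:single} bounds it and proves Theorems~\ref{thm:single} and~\ref{thm:additive}. Section~\ref{sec:multi} proves Theorem~\ref{thm:multi}, and Section~\ref{sec:beyond} proves Theorem~\ref{thm:impossible}. Two technical steps are in Appendix~\ref{app}.

\section{Benchmark for the Maximum Profit}\label{sec:benchmark}

In this section and the next there is one buyer, so we drop the index $i$. To prepare for surcharges, let the seller's cost in state $c$ be an arbitrary vector $d(c)\ge c$. Let $\opt(d)$ be the optimal profit at these costs.

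Fix an optimal mechanism. Let $x_j(t,c)$ be its allocation probabilities and $U(t)\ge0$ the buyer's expected utility. The profit from type $t$ is
\begin{equation}\label{eq:profit}
P(t)=\sum_j\E_c\big[x_j(t,c)\,(t_j-d_j(c))\big]-U(t).
\end{equation}

\subsection{One Item at a Time}

Along one coordinate, the mechanism can be compared with a mixture of posted prices.

\begin{lemma}\label{lem:line}
Fix $j$ and $t_{-j}$, and write $x_j(s,c)$ and $U(s)$ for the values at $t_j=s$. Let $G$ be an upward-closed subset of the support of $t_j$. Let $\kappa$ be a function of $c$, with nondecreasing quantile function $\kappa_u$, $u\in(0,1)$. There are prices $p_u\in G\cup\{\infty\}$ such that
\begin{enumerate}
\item[(i)] $\E_c[x_j(s,c)(s-\kappa)]\le\int_0^1(s-\kappa_u)\ind[s\ge p_u]\,du$ for all $s\in G$;
\item[(ii)] $U(s')-U(s)\ge\int_0^1\big[(s'-p_u)^+-(s-p_u)^+\big]du$ for all consecutive points $s<s'$ of $G$.
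\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar x(s)=\E_c[x_j(s,c)]$. Incentive compatibility says that $U(s')-U(s)\ge\bar x(s)(s'-s)$ for all $s,s'$. Hence $\bar x$ is nondecreasing. Let $p_u$ be the least $s\in G$ with $\bar x(s)>u$, or $\infty$ if there is none. For $s\in G$ we then have $s\ge p_u$ exactly when $u<\bar x(s)$.

The right side of (ii) equals $\bar x(s)(s'-s)$, which proves (ii). Since $0\le x_j\le1$, the cheapest way to allocate with total probability $\bar x(s)$ is to use the lowest values of $\kappa$. Thus $\E_c[x_j\kappa]\ge\int_0^{\bar x(s)}\kappa_u\,du$, which is (i).
\end{proof}

\subsection{Our Benchmark}

Let $\cR_j(y)=\max_{p\ge y}\,(p-y)\Pr[t_j\ge p]$ be the monopoly profit from item $j$ at cost $y$. It is continuous, nonnegative and nonincreasing in $y$. So for each $c$ there is a unique $\tau(c)\ge0$ with
\begin{equation}\label{eq:tau}
\tau(c)=\sum_j\cR_j\big(d_j(c)+\tau(c)\big).
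\end{equation}
The buyer's value for the permit bundle, when items are sold at prices $d(c)$, is
\[Z(t)=\E_c\Big[\max_{S\in\cF}\sum_{j\in S}(t_j-d_j(c))\Big].\]
Define $Z_j(t)$ in the same way, but using only sets that avoid $j$, and let $Z_-=\min_jZ_j$. These functions are nonnegative and nondecreasing in $t$, and $Z_j$ does not depend on $t_j$. Put
\[\mrk=\E_c[\tau(c)],\qquad \trm=\E_t\big[\min\{Z,\ Z_-+\mrk\}\big].\]

\begin{theorem}\label{thm:benchmark}
$\opt(d)\le\mrk+\trm$.
\end{theorem}

\begin{proof}
Write $r=\mrk$. Let $G_j$ be the set of types for which $j$ is the smallest index minimizing $Z_j$, and $Z-Z_j>r$. Raising $t_j$ leaves $Z_j$ unchanged and does not lower $Z$ or any other $Z_k$. So $G_j$ is upward-closed in $t_j$.

If $t$ lies in no $G_j$, then~\eqref{eq:profit} gives $P(t)\le Z=\min\{Z,Z_-+r\}$. If $t\in G_j$, the items other than $j$ contribute at most $Z_j=Z_-$ to~\eqref{eq:profit}, because $\cF$ is downward-closed. With $\kappa=d_j+\tau$ and $\E_c[x_j\tau]\le r$ we get
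\[P(t)\le\min\{Z,Z_-+r\}+Q_j(t),\qquad Q_j(t)=\E_c[x_j(t,c)(t_j-\kappa)]-U(t).\]

Fix $t_{-j}$ and apply Lemma~\ref{lem:line} to the corresponding section $G$ of $G_j$. Summing (ii) and using $U(\min G)\ge0$ gives $U(s)\ge\int_0^1(s-p_u)^+du$ on $G$. Together with (i), this gives $Q_j\le\int_0^1(p_u-\kappa_u)\ind[t_j\ge p_u]\,du$ on $G$. Since $t_j\ge p_u$ implies $t_j\in G$,
\[\E_{t_j}\big[Q_j\cdot\ind[t_j\in G]\big]\le\int_0^1\cR_j(\kappa_u)\,du=\E_c\big[\cR_j(d_j+\tau)\big].\]
Average over $t_{-j}$ and sum over $j$. By~\eqref{eq:tau} the total is at most $r$.
\end{proof}

\section{Single, Constrained-Additive Buyer}\label{sec:single}

Define
\[\bun=\max_{\delta\ge0}\,\delta\Pr[Z\ge\delta],\qquad \mono=\sum_j\E_c[\cR_j(d_j(c))].\]
The first is the profit of permit bundling at costs $d$. For an additive buyer, the second is the profit of posting monopoly prices.

\begin{theorem}\label{thm:bound}
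$\opt(d)\le\frac32\mrk+\frac52\bun$. If the buyer is additive, then also $\opt(d)\le\mono+\frac{\pi^2}6\bun$.
\end{theorem}

Theorems~\ref{thm:single} and~\ref{thm:additive} follow by taking $d(c)=c$ and using Lemma~\ref{lem:ip} with $a=1$.

\subsection{Bounding \mrk}

The next lemma is the threshold argument for the prophet inequality~\cite{SC}, used for pricing as in~\cite{CHMS}. We allow some items to be missing, as they will be when there are other buyers.

\begin{lemma}\label{lem:ip}
Suppose that only the items in a random set $A$ are for sale, where $(c,A)$ is independent of $t$ and $\Pr[j\in A\mid c]\ge a$ for all $j$ and $c$. Then some item prices $p(c)\ge d(c)$ earn at least $a\cdot\mrk$ at costs $d$. If the buyer is additive, some such prices earn at least $a\cdot\mono$.
\end{lemma}

\begin{proof}
Condition on $c$. Let $p_j\ge d_j+\tau$ attain $\cR_j(d_j+\tau)$. Put $H=\{j:t_j\ge p_j\}$ and $h=\Pr[H=\emptyset]$. The buyer takes a subset of $H\cap A$, and she takes a nonempty one whenever $H\cap A\neq\emptyset$. So the profit is at least
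\[\tau\cdot\ind[H\cap A\ne\emptyset]+\sum_j(p_j-d_j-\tau)\cdot\ind[H=\{j\},\ j\in A].\]
We have $\Pr[H\cap A\ne\emptyset]\ge a(1-h)$ and $\Pr[H=\{j\},\,j\in A]\ge ah\Pr[t_j\ge p_j]$. By~\eqref{eq:tau}, the expected profit is at least $a(1-h)\tau+ah\tau=a\tau$.

For an additive buyer, post monopoly prices. She buys $j$ whenever $j\in A$ and $t_j\ge p_j$.
\end{proof}

\subsection{Bounding \trm}

Let $\mu$ be the measure $\frac2{\sqrt\pi}s^{-2}\,ds$ on $(0,\infty)$. For $x>0$,
\begin{equation}\label{eq:mu}
\int(1-e^{-s^2x^2})\,d\mu=2x,\qquad\int s^2e^{-s^2x^2}\,d\mu=\frac1x .
\end{equation}

\begin{lemma}\label{lem:key}
Let $W$ and $W_1,\dots,W_m$ be functions of $t$ such that $W_j$ does not depend on $t_j$, $0<W_j\le W$, and $\sum_j(W-W_j)\le W$. Then
\[\E\big[\min_jW_j\big]\le\int g\big(1-\E[e^{-s^2W^2}]\big)\,d\mu(s).\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:entropy} to $h=e^{-s^2W^2}$ and $h_j=e^{-s^2W_j^2}$, and integrate both sides against $\mu$. On the left,
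\[\Ent(h)=\E[1-h-s^2W^2h]-g(1-\E[h]).\]
By~\eqref{eq:mu}, the first term integrates to $\E[2W-W]=\E[W]$.

On the right, the $j$-th term is the expectation of $h_j-h-s^2(W^2-W_j^2)h$. By~\eqref{eq:mu} this integrates to
\[2(W-W_j)-\frac{W^2-W_j^2}{W}=\frac{(W-W_j)^2}{W}.\]
Since $\sum_j(W-W_j)\le W$, these quantities sum to at most $\max_j(W-W_j)=W-\min_jW_j$. Cancel $\E[W]$ from both sides.
\end{proof}

The next lemma is a calculation, which we carry out in Appendix~\ref{app}.

\begin{lemma}\label{lem:integral}
If $W>0$ and $\Pr[W>x]\le1/x$ for all $x\ge\frac32$, then $\int g(1-\E[e^{-s^2W^2}])\,d\mu<2.53$.
\end{lemma}

\begin{lemma}\label{lem:trim}
$\trm\le\frac12\mrk+\frac52\bun$.
\end{lemma}

\begin{proof}
If $\bun=0$ then $Z=0$, and there is nothing to prove. Otherwise rescale so that $\bun=1$. Then $\Pr[Z>x]\le1/x$ for all $x>0$. Write $r=\mrk$.

Let $S^*(t,c)$ be a maximizer in the definition of $Z$. Dropping $j$ from $S^*$ shows that $Z-Z_j\le\E_c[(t_j-d_j)\ind[j\in S^*]]$. Hence $\sum_j(Z-Z_j)\le Z$. Put $W=\max\{Z,\frac32\}$ and $W_j=\max\{Z_j,\frac32\}$. Since $W-W_j\le Z-Z_j$, Lemmas~\ref{lem:key} and~\ref{lem:integral} apply. So $W_-=\min_jW_j$ has mean less than $2.53$.

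From $W_-\ge\frac32$ and $W_-\ge Z_-$ we get
\[\min\{Z,Z_-+r\}\le W_--\tfrac32+\min\{Z,\tfrac32+r\}.\]
The tail bound on $Z$ and the concavity of the logarithm give
\[\E\big[\min\{Z,\tfrac32+r\}\big]\le1+\ln(\tfrac32+r)\le\tfrac34+\ln2+\tfrac r2 .\]
Therefore $\trm\le1.03+0.75+\ln2+\frac r2<\frac52+\frac r2$.
\end{proof}

Theorem~\ref{thm:benchmark} and Lemma~\ref{lem:trim} prove the first part of Theorem~\ref{thm:bound}.

\subsection{An Additive Buyer}\label{sec:additive}

For a function $R$ of $t$, define its upward variation along coordinate $j$ by
\[V_jR(t)=\sum_{s<s'\le t_j}\big(R(s',t_{-j})-R(s,t_{-j})\big)^+,\]
where the sum is over consecutive points $s<s'$ in the support of $t_j$.

\begin{lemma}\label{lem:variation}
If $R\le Z$, then $\E[R]-\sum_j\E[V_jR]\le\frac{\pi^2}6\bun$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:iron} in Appendix~\ref{app}, we may assume that $R$ is nondecreasing. We may also assume $R\ge0$, because passing to $R^+$ does not lower the left side. The rest is Huang's argument~\cite{Huang}.

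Let $R_j$ be $R$ with $t_j$ set to its least value, so that $V_jR=R-R_j$. Apply Lemma~\ref{lem:entropy} to $h=\ind[R\le x]$ and $h_j=\ind[R_j\le x]$. With $F(x)=\Pr[R\le x]$, it gives
\[-F(x)\ln F(x)\le\sum_j\Pr[R_j\le x<R].\]
Integrating over $x\ge0$,
\[\E[R]-\sum_j\E[V_jR]\le\int_0^\infty g(\Pr[R>x])\,dx\le\int_0^\infty g\big(\min\{1,\bun/x\}\big)\,dx .\]
The last integral equals $\bun\cdot\big(1+\sum_{k\ge2}\frac1{k(k-1)^2}\big)=\frac{\pi^2}6\bun$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:bound}]
Now $Z=\sum_j\E_c[(t_j-d_j)^+]$. Let $R=Z-U\le Z$, and let $\ell_j=\E_c[(t_j-d_j)^+-x_j\cdot(t_j-d_j)]$ be the surplus lost on item $j$. By~\eqref{eq:profit}, $P=R-\sum_j\ell_j$. In view of Lemma~\ref{lem:variation}, it suffices to show that $\E[V_jR-\ell_j]\le\E_c[\cR_j(d_j)]$ for every $j$.

Fix $t_{-j}$ and apply Lemma~\ref{lem:line} with $\kappa=d_j$ and with $G$ the whole support. By (ii), each increment of $R$ is at most the corresponding increment of $\int_0^1f_u\,du$, where $f_u(s)=(s-\kappa_u)^+-(s-p_u)^+$. If $p_u\le\kappa_u$, then $f_u$ is nonincreasing. Otherwise $f_u(s)=(\min\{s,p_u\}-\kappa_u)^+$, which is nonnegative and nondecreasing. This gives the first bound below, and (i) gives the second:
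\[V_jR\le\int_0^1(\min\{t_j,p_u\}-\kappa_u)^+du,\qquad \ell_j\ge\int_0^1(t_j-\kappa_u)^+\ind[t_j<p_u]\,du .\]
So $V_jR-\ell_j\le\int_0^1(p_u-\kappa_u)^+\ind[t_j\ge p_u]\,du$. The expectation of the right side over $t_j$ is at most $\int_0^1\cR_j(\kappa_u)\,du=\E_c[\cR_j(d_j)]$.
\end{proof}

\section{Multiple, Constrained-Additive Buyers}\label{sec:multi}

Let $(k_1,k_2)=(\frac32,\frac52)$ in general, and $(k_1,k_2)=(1,\frac{\pi^2}6)$ if all buyers are additive. We first study one buyer, and summarize the effect of the others as follows.

\begin{definition}
An \emph{environment} is a finitely supported random triple $(c,A,\sigma)$, independent of $t$, in which the signal $\sigma$ is independent of $c$. The buyer sees $t$, $\sigma$ and her tariff before she decides on the fee. If she pays, she sees $A$ and the prices, and buys from $A$. The environment is \emph{$a$-available} if $\Pr[j\in A\mid c]\ge a$ for all $j$ and $c$. It is \emph{blind} if $\sigma$ is constant.
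\end{definition}

An \emph{offer} is a tariff together with a best response to it.

\subsection{Selling When Items Are Missing}

\begin{lemma}\label{lem:robust}
Consider an $a$-available environment with $a>0$. Suppose either that it is blind and $\eta=a$, or that $0<\eta<1$ and $\eta(1-\ln\eta)\le a$. Put
\begin{equation}\label{eq:beta}
\beta=\big(k_1/a+k_2/\eta\big)^{-1}.
\end{equation}
Then for every $d\ge c$, some offer earns at least $\beta\cdot\opt(d)$ at costs $d$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:bound} and Lemma~\ref{lem:ip}, it suffices to find an offer that earns $\eta\cdot\bun$. We may assume $\bun>0$. Let $\delta$ attain it, and use the item prices $d(c)$.

Let $Y(t,\sigma)$ be the buyer's expected utility from shopping, given $t$ and $\sigma$. Since $\sigma$ is independent of $c$, we have $Y\le Z(t)$. She can always buy $S^*(t,c)\cap A$, and every item of $S^*$ has $t_j\ge d_j$. Hence $\E_\sigma[Y]\ge aZ(t)$.

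In a blind environment, every type with $Z\ge\delta$ therefore pays the fee $a\delta$, and we are done.

In the other case, charge $\lambda\delta$, where $\lambda$ has density $1/(\lambda\ln(1/\eta))$ on $[\eta,1]$; this is the random price of~\cite{BS}. A type with $Z\ge\delta$ pays whenever $\lambda\le Y/Z$. Her expected payment is at least
\[\delta\cdot\frac{\E_\sigma[(Y/Z-\eta)^+]}{\ln(1/\eta)}\ge\delta\cdot\frac{a-\eta}{\ln(1/\eta)}\ge\eta\delta .\]
So some fixed $\lambda$ earns at least $\eta\cdot\bun$.
\end{proof}

\subsection{From Costs to Supply Constraints}

Fix an optimal mechanism for all $n$ buyers. Let $P_i$ be its expected profit from buyer $i$. Let $q_{ij}(c)$ be the probability that it gives item $j$ to buyer $i$ in state $c$. Then
\[\sum_iP_i=\opt,\qquad \sum_iq_{ij}(c)\le1\quad\text{for all }j,c.\]

\begin{lemma}\label{lem:decompose}
Suppose that buyer $i$ faces an environment as in Lemma~\ref{lem:robust}. There is a finitely supported distribution over offers whose expected profit is at least $\beta P_i$, and under which she buys item $j$ in state $c$ with probability at most $\beta q_{ij}(c)$, for all $j$ and $c$.
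\end{lemma}

\begin{proof}
A \emph{behavior} specifies for each $(t,\sigma)$ whether the buyer pays, and for each $(t,\sigma,c,A)$ which feasible subset of $A$ she would buy. There are finitely many behaviors. The tariffs to which a given behavior is a best response form a polyhedron. On it the profit is affine and bounded above by the welfare. So for each behavior with a nonempty polyhedron we can keep one most profitable tariff.

Index the resulting offers by $k$. Let offer $k$ have profit $\Pi_k$ at the true costs, and let $y_k(c)\in[0,1]^m$ be its vector of purchase probabilities in state $c$. Consider the linear program over probability vectors $\nu$:
\[\max\ \sum_k\nu_k\Pi_k\qquad\text{subject to}\qquad\sum_k\nu_k\,y_k(c)\le\beta q_i(c)\quad\text{for all }c\in T^S .\]
It is feasible, since a prohibitive fee sells nothing. By duality, its value is
\[\min_{\theta:\,T^S\to\mathbb R^m_{\ge0}}\ \Big\{\max_k\big(\Pi_k-\E_c[\theta(c)\cdot y_k(c)]\big)+\beta\,\E_c[\theta(c)\cdot q_i(c)]\Big\}.\]

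Fix $\theta$ and let $d(c)=c+\theta(c)$. The term $\Pi_k-\E_c[\theta\cdot y_k]$ is the profit of offer $k$ at costs $d$. By Lemma~\ref{lem:robust}, the maximum over $k$ is at least $\beta\cdot\opt(d)$, where $\opt(d)$ refers to buyer $i$ alone. Averaging the optimal $n$-buyer mechanism over $t_{-i}$ gives an incentive compatible and individually rational mechanism for buyer $i$ alone. Hence $\opt(d)\ge P_i-\E_c[\theta\cdot q_i]$. So the expression in braces is at least $\beta P_i$ for every $\theta$.
\end{proof}

\subsection{Sequential Mechanisms}\label{sec:sequential}

\begin{proof}[Proof of Theorem~\ref{thm:multi}(a) and (b)]
Number the buyers in their order of arrival. We will choose $a$ and $\eta$ so that the number $\beta$ in~\eqref{eq:beta} satisfies $\beta\le1-a$.

We construct the distributions of offers inductively. Suppose that those of buyers $1,\dots,i-1$ are fixed, and that their offers are drawn independently. Let $A_i$ be the set they leave unsold. Then
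\[\Pr[j\notin A_i\mid c]\le\sum_{i'<i}\beta q_{i'j}(c)\le\beta\le1-a .\]
With the signal $\sigma_i$ specified below, $(c,A_i,\sigma_i)$ is an $a$-available environment for buyer $i$. Draw her offer from the distribution given by Lemma~\ref{lem:decompose}. The total expected profit is at least $\beta\sum_iP_i=\beta\cdot\opt$.

For (b), let $\sigma_i$ be constant. Put $\alpha=k_1+k_2$ and $a=\eta=\alpha/(\alpha+1)$. Then $\beta=1/(\alpha+1)=1-a$. The factor $\alpha+1$ is $5$ in general, and $2+\pi^2/6<3.65$ for additive buyers.

For (a), let $\sigma_i$ be the list of offers drawn for the earlier buyers. It is independent of $c$. We use these parameters:
\[
\begin{array}{lccccc}
 & a&\eta&\eta(1-\ln\eta)&1/\beta&\beta\\ \hline
\text{constrained-additive}&0.85&0.5&<0.847&<6.77&<0.148\\
\text{additive}&0.8&0.438&<0.7996&<5.01&<0.1998
\end{array}
\]
Every buyer now best responds given all the earlier draws, and the later draws do not affect her. So each realization of the draws is a deterministic SPB mechanism together with an equilibrium. One realization earns at least the average, which is at least $\beta\cdot\opt$.

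If $c$ is known, every signal is independent of $c$, so we may add $A_i$ to $\sigma_i$. Each buyer then sees the unsold items and all prices before paying. The mechanism is therefore DSIC and ex-post IR.
\end{proof}

Some loss from competition is unavoidable. Take one item of cost zero. Let buyer $1$ have value $1$, and let buyer $2$ have value $1/\epsilon$ with probability $\epsilon$ and $0$ otherwise. Item pricing is optimal for either buyer alone, and $\opt=2-\epsilon$. A sequential mechanism that serves buyer $1$ first has expected welfare at most $1$, and hence profit at most $1$.

\subsection{Rationing}

\begin{proof}[Proof of Theorem~\ref{thm:multi}(c)]
Apply Lemma~\ref{lem:decompose} to each buyer in the blind environment with $A=[m]$ and $a=\eta=1$. Then $\beta=1/(k_1+k_2)$. Treat the sets the buyers would buy as their requests, and let $\rho=(1-e^{-\beta})/\beta$.

Fix $c$ and an item. The buyers request it independently, with probabilities $y_i$ whose sum $y$ is at most $\beta$. We use the lottery of Lee and Singla~\cite{LS}. Each requester $i$ draws a uniform time $s_i\in[0,1]$ and survives with probability $e^{-s_iy_i}$. The earliest survivor wins. Buyer $i'$ is a survivor before time $s$ with probability $1-e^{-sy_{i'}}$. So a requester wins with probability $\int_0^1e^{-sy}\,ds\ge\rho$. Withhold the item from the winner just often enough to make this probability exactly $\rho$.

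Now multiply all fees by $\rho$. Values are additive on a feasible set, so every strategy of a buyer gives exactly $\rho$ times the utility it gave before. Her behavior is therefore still a best response. The profit is also multiplied by $\rho$, so it is at least $\rho\beta\cdot\opt=(1-e^{-\beta})\opt$. Finally, $1/(1-e^{-\beta})$ is less than $4.53$ for $\beta=\frac14$, and less than $3.18$ for $\beta=1/(1+\pi^2/6)$.
\end{proof}

\section{Beyond Constrained-Additive Buyers}\label{sec:beyond}

Following~\cite{RW}, a valuation is over \emph{independent items} if the $t_j$ are independent and the value of a set $S$ depends only on $(t_j)_{j\in S}$. In our example the second item never adds surplus. It only changes what the first item is worth, and this lets the seller screen the buyer.

\begin{proof}[Proof of Theorem~\ref{thm:impossible}]
Let $\epsilon=1/(2L)$ and $N=L/\epsilon^2$. List the $N$ pairs
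\[(u,z)\in\{1+\epsilon^2,\,1+2\epsilon^2,\dots,2\}\times\{\tfrac12+\epsilon,\,\tfrac12+2\epsilon,\dots,1\}\]
as $(u_1,z_1),\dots,(u_N,z_N)$, with $u_k$ nondecreasing in $k$. Let $t_1=2^k$ with probability $2^{-k}$ for $1\le k<N$, and $t_1=2^N$ otherwise. Let $t_2=H=2^N$ always. The costs are $c=(0,H)$. When $t_1=2^k$, the values are
\[v(\{1\})=2^k,\qquad v(\{2\})=H,\qquad v(\{1,2\})=H+z_k2^k .\]
This valuation is over independent items, and it is even nondecreasing in $t_1$. It is the value of a maximum-weight matching of items to two slots: item $1$ has weights $2^k$ and $z_k2^k$, and item $2$ has weights $H$ and $0$. Such valuations are gross substitutes, and hence submodular and XOS~\cite{LLN}. Value minus cost equals $2^k$, $0$ and $z_k2^k$ on the three sets.

\emph{Small menus.} Consider a menu entry whose price exceeds its expected cost by $w>0$. By individual rationality it is chosen only if $t_1\ge w$. This has probability at most $2/w$, so the entry contributes at most $2$ to the profit. A deterministic mechanism sells each set at a single price, and only $\{1\}$ and $\{1,2\}$ can be sold at a profit. So it earns at most $4$.

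\emph{A large menu.} Entry $l\in[N]$ gives $\{1\}$ with probability $(u_l-z_l^2)/3$ and $\{1,2\}$ with probability $2z_l/3$. These probabilities sum to at most $1$. Its price is its expected cost plus $2^l\epsilon^2/3$. The utility of type $2^k$ for entry $l$ is
\[\tfrac13\Big[2^k\big(u_l+z_k^2-(z_k-z_l)^2\big)-2^l\epsilon^2\Big].\]
For $l=k$ this equals $\frac132^k(u_k+z_k^2-\epsilon^2)>0$. For $l<k$ we have $u_l-(z_k-z_l)^2\le u_k-\epsilon^2$, so the utility is strictly smaller. Type $2^k$ therefore chooses an entry $l\ge k$, which yields a profit of at least $2^k\epsilon^2/3$. The expected profit is at least $N\epsilon^2/3=L/3$.
\end{proof}

\appendix
\section{Missing Proofs from Section~\ref{sec:single}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:integral}]
Let $X\ge1$ satisfy $\Pr[X>x]=\frac2{3x}$ for $x\ge1$. Then $\frac32X$ stochastically dominates $W$. Since $g$ is increasing, a change of variables bounds our integral by
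\[\tfrac32\int g(1-\phi(s))\,d\mu,\qquad\phi(s)=\E[e^{-s^2X^2}].\]
Integration by parts gives $\phi=e^{-s^2}(1-\frac23\chi)$, where $\chi(s)=\sqrt\pi\,s\,e^{s^2}\erfc(s)\in[0,1]$. Substituting into $g(1-\phi)=1-\phi+\phi\ln\phi$,
\[g(1-\phi)=\big(1-e^{-s^2}-s^2e^{-s^2}\big)+\tfrac23s^2e^{-s^2}\chi+e^{-s^2}g(\tfrac23\chi).\]
The first term integrates to $1$, by~\eqref{eq:mu}. The second integrates to $\frac43\int_0^\infty s\erfc(s)\,ds=\frac13$. For the third, the power series of $g$ gives
\[g(\tfrac23\chi)\le\tfrac29\chi^2+\big(g(\tfrac23)-\tfrac29\big)\chi^3=\tfrac29\chi^2+\big(\tfrac49-\tfrac{\ln3}3\big)\chi^3 .\]

In polar coordinates, $\erfc(s)^2=\frac4\pi\int_0^{\pi/4}e^{-s^2/\sin^2\vartheta}\,d\vartheta$. Hence
\[K:=\int_0^\infty e^{s^2}\erfc(s)^2\,ds=\frac2{\sqrt\pi}\int_0^{\pi/4}\tan\vartheta\,d\vartheta=\frac{\ln2}{\sqrt\pi}.\]
So $\int e^{-s^2}\chi^2\,d\mu=2\sqrt\pi K=2\ln2$. One more integration by parts gives
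\[\int e^{-s^2}\chi^3\,d\mu=2\pi\int_0^\infty se^{2s^2}\erfc(s)^3\,ds=2\pi\Big(-\frac14+\frac{3K}{2\sqrt\pi}\Big)=3\ln2-\frac\pi2 .\]
Altogether, our integral is at most
\[\tfrac32\Big[\tfrac43+\tfrac49\ln2+\big(\tfrac49-\tfrac{\ln3}3\big)\big(3\ln2-\tfrac\pi2\big)\Big]=2.5217\ldots<2.53 .\qedhere\]
\end{proof}

\begin{lemma}\label{lem:iron}
For every $R\le Z$ there is a nondecreasing $\hat R\le Z$ with $\E[\hat R]=\E[R]$ and $\E[V_j\hat R]\le\E[V_jR]$ for all $j$.
\end{lemma}

\begin{proof}
For a function $f$ of $t_j$ alone, its isotonic regression is
\[\hat f(s)=\max_{b\le s}\,\min_{b'\ge s}\ \E[f(t_j)\mid b\le t_j\le b'],\]
where $b$ and $b'$ range over the support. It is the $L^2$ projection of $f$ onto the nondecreasing functions, and it has the same mean as $f$~\cite[Chapter 1]{BBBB}. The formula shows that $f\le f'$ implies $\hat f\le\hat f'$. Comparing with $\max\{f,f'\}$, whose regression dominates both $\hat f$ and $\hat f'$, gives
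\begin{equation}\label{eq:contract}
\E[(\hat f-\hat f')^+]\le\E[\max\{f,f'\}]-\E[f']=\E[(f-f')^+].
\end{equation}

Apply this operation to $R$ on every line in direction $j$. The mean is preserved. The bound $R\le Z$ is preserved, because $Z$ is nondecreasing and so is left unchanged. Monotonicity in any other coordinate is preserved too, since the operation preserves order between parallel lines. For $k\ne j$, independence makes $\E[V_kR]$ a nonnegative combination of terms $\E[(f-f')^+]$, where $f$ and $f'$ are restrictions of $R$ to parallel lines. By~\eqref{eq:contract} it does not increase.

It remains to check $\E[V_jR]$. On one line write $f=f(s_0)+f_1-f_2$, where $s_0$ is the least support point, $f_1=V_jf$, and $f_2$ is nondecreasing. Then
\[\E[V_j\hat f]=\E[\hat f]-\hat f(s_0)=\max_{b'}\big(\E[f]-\E[f\mid t_j\le b']\big)\le\E[f_1],\]
because $f_1\ge0$ and $\E[f_2]\ge\E[f_2\mid t_j\le b']$. Performing the operation for $j=1,\dots,m$ in turn produces $\hat R$.
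\end{proof}

\end{document}
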